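\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{\textbf{Remarks}}
\numberwithin{equation}{section}

\newcommand{\D}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ul}{\mathrm{ul}}

\begin{document}

\title[The Stokes semigroup around rough obstacles]{Large time $L^\infty$-estimates of the Stokes semigroup around rough obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Stokes semigroup on $L^\infty_\sigma$ is bounded analytic of angle $\pi/2$ in exterior Lipschitz domains of $\R^3$ and in exterior $C^1$-domains of $\R^n$, $n\ge4$. In the plane no boundary regularity is needed: the obstacle may be any finite union of continua, and for a connected obstacle the bound does not depend on the obstacle. We also prove that bounded planar flows decay locally at the sharp rate $1/\log t$.
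\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Stokes system
\begin{equation}\label{stokes}
\begin{aligned}
\partial_tv-\Delta v+\nabla q=0,\quad \D v&=0&&\text{in }\Omega\times(0,\infty),\\
v&=0&&\text{on }\partial\Omega\times(0,\infty),\\
v&=f&&\text{on }\Omega\times\{t=0\},
\end{aligned}
\end{equation}
in the complement $\Omega=\R^n\setminus K$ of a compact obstacle $K$, for bounded data $f$. Put $\Sigma_\theta=\{z\ne0\mid|\arg z|<\theta\}$. The solution operator $S(t)$ is called a bounded analytic semigroup of angle $\pi/2$ if it is holomorphic and bounded in $\Sigma_\theta$ for every $\theta\in(0,\pi/2)$. On $L^\infty_\sigma$ this amounts to the estimate
\begin{equation}\label{main}
\|\Res(\lambda)f\|_{L^\infty}\le\frac{C}{|\lambda|}\|f\|_{L^\infty},\qquad \lambda\in\Sigma_{\theta+\pi/2},\quad f\in L^\infty_\sigma,
\end{equation}
for the resolvent $\Res(\lambda)$. Large $\lambda$ governs analyticity, and small $\lambda$ governs the behavior as $t\to\infty$.

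For smooth boundaries, the corresponding estimate on $L^p_\sigma$, $1<p<\infty$, is due to Borchers and Sohr \cite{BS} for $n\ge3$ and to Borchers and Varnhorn \cite{BV} for $n=2$. Analyticity on $L^\infty_\sigma$ was established by Abe and Giga \cite{AG1}, \cite{AG2} and by Abe, Giga and Hieber \cite{AGH}. Bounds for all time were obtained for $n\ge3$ in \cite{Mar}, \cite{HM}, \cite{BH}. Abe \cite{A1} derived them for $C^3$-boundaries from a Liouville theorem, and also treated planar flows with zero net force. He removed the condition on the force in \cite{A2}, again for $C^3$-boundaries. Both of his proofs argue by contradiction and use pointwise bounds for the stress on $\partial\Omega$, which are not available on a rough boundary.

For nonsmooth boundaries, Geng and Shen \cite{GS} proved \eqref{main} in bounded domains that are $C^1$ for $n\ge3$ and Lipschitz for $n=2$. In exterior domains of the same classes they proved it only for $|\lambda|>\lambda_0$, and they left the uniform boundedness of the semigroup open; see Theorem 1.6 and the comment after its corollary in the introduction of \cite{GS}. Recently Shen \cite{Shen} proved \eqref{main} in bounded Lipschitz domains of $\R^3$. For exterior Lipschitz domains, an $L^p$-theory with $p$ in an interval around $2$ is given in \cite{TW}. We know of no result on \eqref{main} below Lipschitz regularity.

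We answer the question of Geng and Shen, and do so in larger classes of domains for $n=2,3$. We work in one of two settings. All functions are complex valued and vector fields are extended by zero to $K$.

\smallskip
\noindent\textbf{(L)} $n\ge3$ and $\Omega$ is a connected exterior domain with Lipschitz boundary. Here $L^\infty_\sigma$ consists of the bounded fields that vanish a.e.\ on $K$ and are solenoidal in $\R^n$.

\smallskip
\noindent\textbf{(P)} $n=2$ and $K$ is a union of disjoint compact connected sets $K_1,\dots,K_m$, none of which is a point. We let $\delta>0$ be the least of the numbers $\diam K_j$ and $\dist(K_i,K_j)$, $i\ne j$. Here $L^\infty_\sigma$ consists of the fields $\nabla^\perp\phi$, where $\phi$ is Lipschitz in $\R^2$ and constant on each $K_j$.

\smallskip
For Lipschitz boundaries both definitions give the usual space of bounded solenoidal fields with zero normal trace. Setting (P) allows slits, cusps, fractal boundaries and boundaries of positive area, and $\Omega$ need not be connected. The operator $\Res(\lambda)$ is defined in Section 2; it is the weak-star continuous extension of the energy solution, as in \cite{AGH}. Our results are the following.

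\begin{thm}\label{T1}
Let $\Omega$ be an exterior domain with Lipschitz boundary in $\R^3$, or with $C^1$-boundary in $\R^n$, $n\ge4$. Then \eqref{main} holds for every $\theta\in(0,\pi/2)$, with $C=C(\theta,\Omega)$. Consequently, $S(t)$ is a bounded analytic semigroup of angle $\pi/2$ on $L^\infty_\sigma$.
\end{thm}

\begin{thm}\label{T2}
The same conclusions hold in setting \textup{(P)}. The constant in \eqref{main} depends only on $\theta$ and $\diam K/\delta$. In particular, it depends only on $\theta$ if $K$ is connected.
\end{thm}

For smooth planar obstacles, $S(t)f$ tends to zero locally uniformly \cite{A2}. Our third result gives the rate.

\begin{thm}\label{T3}
In setting \textup{(P)}, for $\theta\in(0,\pi/2)$ there is $C=C(\theta,K)$ such that
\begin{equation}\label{decay}
|S(t)f(x)|\le C\,\frac{\log(2+|x|)}{\log(2+|t|)}\,\|f\|_{L^\infty},\qquad x\in\Omega,\ t\in\Sigma_\theta,\ f\in L^\infty_\sigma.
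\end{equation}
If $f$ equals a nonzero constant outside a bounded set, then, for every sufficiently large disk $B$,
\[
\limsup_{t\to\infty}\,(\log t)\|S(t)f\|_{L^\infty(B)}>0.
\]
\end{thm}

The proofs are direct and never evaluate the stress on $\partial\Omega$. We first bound local $L^2$-averages of $\lambda\Res(\lambda)f$, and then pass to the supremum by stationary regularity. For small $\lambda$ the averages are controlled by one energy comparison, valid for every compact obstacle. In the plane the perturbation caused by $K$ has energy $O(1/|\log|\lambda||)$, which exactly offsets the logarithmic failure of the embedding of $H^1$ in $L^\infty$.

For large $\lambda$ we localize on a large multiple of the length $|\lambda|^{-1/2}$ and absorb the pressure. This general plan is that of \cite{AGH}, \cite{GS}, \cite{Shen}. Those papers localize $L^q$-resolvent estimates with $q>n$, whereas we stay in $L^2$. In the plane we apply the maximum principle to the harmonic conjugate of the pressure, and a logarithmic cut-off supplies the small factor. In setting (L) the small factor comes from the thinness of the boundary layer.

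Section 2 defines the resolvent and treats small $\lambda$. Section 3 proves local boundedness. Sections 4 and 5 treat large $\lambda$ in settings (P) and (L). The three theorems are proved in Section 6.

\section{The resolvent for small $\lambda$}

We write $B_r=B(0,r)$ and denote by $g_E$ the mean of $g$ over $E$. Dot products are bilinear. By translation and dilation we assume that $0\in K$ and $\diam K=1/2$, so that $K\subset B_1$. Throughout, $\theta\in(0,\pi/2)$ is fixed and
\[
\lambda\in\Sigma_{\theta+\pi/2},\qquad \ell=|\lambda|^{-1/2},\qquad f\in L^\infty_\sigma,\qquad \|f\|_{L^\infty}\le1 .
\]

Let $V$ be the closure of $C^\infty_{c,\sigma}(\Omega)$ in $H^1(\R^n)$. Let $V_\loc$ be the closure in $H^1_\loc(\R^n)$ of the smooth solenoidal fields that vanish near $K$. By mollification, $V_\loc$ contains all solenoidal $H^1_\loc$-fields that vanish near $K$.

Fix $\xi\in C^\infty_c(B_2)$ with $\xi=1$ near $\overline{B_1}$, and put $\xi_R=\xi(\cdot/R)$. For $R\ge1$ and solenoidal $v$ set
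\[
T_Rv=\xi_Rv-\mathcal B_R(v\cdot\nabla\xi_R),
\]
where $\mathcal B_R$ is the Bogovski\u\i\ operator of $\{R<|x|<2R\}$ \cite[Section III.3]{Gal}. The field $T_Rv$ is solenoidal, equals $v$ in $B_R$, vanishes outside $B_{2R}$, and depends only on $v|_{B_{2R}}$. The operator $T_R$ preserves smoothness and is bounded on $L^2$, $H^1$ and $L^\infty$, uniformly in $R$. Moreover $T_Rv\to v$ in $L^2$ or $H^1$ if $v$ lies in that space. It follows that $T_R$ maps $V_\loc$ into $V$ and that $V=V_\loc\cap H^1(\R^n)$.

The flow without obstacle is $U=\lambda(\lambda-\Delta)^{-1}f$. It is solenoidal. The kernel of $\lambda(\lambda-\Delta)^{-1}$ and its gradient have $L^1$-norms at most $C$ and $C/\ell$, so
\begin{equation}\label{U}
\|U\|_{L^\infty}+\ell\,\|\nabla U\|_{L^\infty}\le C.
\end{equation}
We use the notation
\[
a(w,v)=\int_{\R^n}(\nabla w:\nabla v+\lambda w\cdot v)\dd x,\qquad E(w)=\|\nabla w\|_{L^2}^2+|\lambda|\|w\|_{L^2}^2 .
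\]
Since $\lambda$ lies in the sector, $|a(w,\bar w)|\ge cE(w)$ with $c=c(\theta)>0$.

\begin{prop}\label{exist}
There is a unique $u\in V_\loc$ such that $w=u-U\in H^1(\R^n)$ and
\begin{equation}\label{weak}
\int\big(\nabla u:\nabla v+\lambda(u-f)\cdot v\big)\dd x=0
\end{equation}
for all compactly supported $v\in V$. If $W\in H^1(\R^n)$ is solenoidal and $W=U$ near $K$, then
\begin{equation}\label{comp}
a(w,\bar w)=-a(w,\overline W),\qquad E(w)\le CE(W).
\end{equation}
If $f_k\in L^\infty_\sigma$ are uniformly bounded and $f_k\to f$ a.e., the corresponding solutions converge to $u$ in $H^1_\loc$.
\end{prop}

\begin{proof}
As $(\lambda-\Delta)U=\lambda f$ in $\R^n$, the left side of \eqref{weak} equals $a(w,v)$ for every compactly supported $v\in H^1$. Thus \eqref{weak} says that $a(w,\cdot)$ vanishes on $V$. Given $W$ as above, for instance $W=T_1U$, the condition $u\in V_\loc$ says that $w+W\in V$. The Lax--Milgram theorem gives existence and uniqueness, and testing with $\overline{w+W}$ gives \eqref{comp}. For the last claim, dominated convergence gives $U_k\to U$ in $H^1_\loc$, and we apply \eqref{comp} to $f_k-f$ with $W=T_1(U_k-U)$.
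\end{proof}

We define $\Res(\lambda)f=u/\lambda$ and keep the letters $u$, $U$, $w$ from now on. If $f$ has compact support, then $u\in V$ and $\Res(\lambda)f$ is the energy solution. The definition is invariant under translations and dilations. The aim of this section is:

\begin{lem}\label{low}
For $\Lambda\ge1$ there is $C=C(n,\theta,\Lambda)$ such that
\[
\sup_{x\in\R^n}\|u\|_{H^1(B(x,1))}\le C\qquad\text{for }|\lambda|\le\Lambda.
\]
If $n=2$ and $\ell\ge25$, then also $E(w)\le C/\log\ell$.
\end{lem}

Two planar tools are needed. The first is the inequality
\begin{equation}\label{BG}
|g_{B(x,1)}-g_{B(x,\rho)}|\le C(\log\rho)^{1/2}\|\nabla g\|_{L^2(B(x,\rho))},\qquad\rho\ge2,
\end{equation}
of Brezis--Gallouet type \cite{BG}. Indeed, integrating the derivative of $s\mapsto g_{B(x,s)}$ bounds the left side by $C\int_{B(x,\rho)}|\nabla g(y)|(1+|x-y|)^{-1}\dd y$.

The second is a cut-off. Take a smooth nonincreasing $\Theta$ with $\Theta=1$ on $(-\infty,1/2]$ and $\Theta=0$ on $[1,\infty)$. For $R\ge25$ put $\eta_R(x)=\Theta(\log|x|/\log R)$. Then $\eta_R=1$ in $B_{\sqrt R}$, $\eta_R=0$ outside $B_R$, and in $B_R$
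\begin{equation}\label{eta}
0\le\eta_R\le C\frac{\log(R/|x|)}{\log R},\qquad |x||\nabla\eta_R|+|x|^2|\nabla^2\eta_R|\le\frac{C}{\log R}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{low}]
By \eqref{U} it is enough to estimate $w$. The choice $W=T_1U$ gives $E(w)\le C$. For $n\ge3$, the Sobolev inequality then bounds $w$ in $L^{2n/(n-2)}$, and the claim follows. For $n=2$ and $\ell\le25$, $E(w)$ controls $\|w\|^2_{H^1}$.

Let $n=2$ and $\ell\ge25$. Write $U=\nabla^\perp\Psi$ with $\Psi(0)=0$. By \eqref{U}, $|\Psi|\le C|x|$, $|\nabla\Psi|\le C$ and $|\nabla^2\Psi|\le C/\ell$. For $W=\nabla^\perp(\eta_\ell\Psi)$ we get from \eqref{eta}
\[
|W|\le C\eta_\ell+\frac{C}{\log\ell}1_{B_\ell},\qquad
|\nabla W|\le\frac{C\eta_\ell}{\ell}+\frac{C}{|x|\log\ell}1_{\{\sqrt\ell\le|x|\le\ell\}} .
\]
Since $\int\eta_\ell^2\dd x\le C\ell^2/(\log\ell)^2$, we obtain $E(W)\le C/\log\ell$, and hence $E(w)\le C/\log\ell$. Now $|w_{B(x,\ell)}|\le C\ell^{-1}\|w\|_{L^2}\le CE(w)^{1/2}$. Therefore \eqref{BG} yields
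\begin{equation}\label{mean}
|w_{B(x,1)}|\le C(\log\ell)^{1/2}E(w)^{1/2}\le C .
\end{equation}
The Poincar\'e inequality completes the proof.
\end{proof}

\section{Local boundedness}

We set
\[
[u]_{x,r}=r^{-n/2}\big\||u|+r|\nabla u|\big\|_{L^2(B(x,r))}.
\]

\begin{lem}\label{local}
Under the assumptions of Theorem \ref{T1} or Theorem \ref{T2}, $u$ is continuous, and there are $r_0>0$ and $C$ such that
\begin{equation}\label{sup}
|u(x)|\le C\big([u]_{x,r}+|\lambda|r^2\big),\qquad x\in\R^n,\quad 0<r\le\min\{r_0,\ell\}.
\end{equation}
In setting \textup{(P)} one can take $r_0=\delta/2$ and $C$ absolute.
\end{lem}

In the plane, connectedness of $K_j$ replaces boundary regularity. Write $u=\nabla^\perp\psi$ with $\psi\in H^2_\loc(\R^2)$.

\begin{prop}\label{circle}
In setting \textup{(P)}, $\psi$ equals a constant $\psi_j$ on $K_j$.

\noindent\textup{(i)} If $\eta\in C_c^\infty(\R^2)$ and its support meets no component of $K$ other than $K_j$, then $\nabla^\perp(\eta(\psi-\psi_j))\in V$.

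\noindent\textup{(ii)} If $K_j$ meets every circle $\{|x-y|=s\}$ with $\rho'<s<\rho$, then on $A=\{\rho'<|x-y|<\rho\}$
\[
\|\psi-\psi_j\|_{L^2(A)}\le C\rho\|u\|_{L^2(A)},\qquad\|u\|_{L^2(A)}\le C\rho\|\nabla u\|_{L^2(A)}.
\]
\end{prop}

\begin{proof}
Suppose first that $u$ is smooth and vanishes near $K$. Then $\psi$ is constant near the connected set $K_j$, and (i) is clear. Assertion (ii) follows from the Poincar\'e inequality on each circle, since the function in question vanishes at a point of it. The general case follows by approximation, because normalized stream functions converge in $H^2_\loc$ and hence locally uniformly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local} in setting \textup{(P)}]
We use Widman's hole-filling method \cite{Wid}. Let $y\in B(x,r/2)$ and $\rho\le r/8$. Put $e(\rho)=\int_{B(y,\rho)}|\nabla u|^2$ and $A=B(y,4\rho)\setminus B(y,\rho)$. The disk $B(y,4\rho)$ meets at most one $K_j$ and contains none.

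If $K$ misses $B(y,2\rho)$, take a standard cut-off $\eta$ between $B(y,\rho)$ and $B(y,2\rho)$. Set $v=\nabla^\perp(\eta(\psi-\psi_0))$, where $\psi_0$ is the affine function for which $\psi-\psi_0$ and its gradient have mean zero on $A$. If $K_j$ meets $B(y,2\rho)$, then it meets every circle about $y$ with radius in $(2\rho,4\rho)$. In that case take $\eta$ between $B(y,2\rho)$ and $B(y,4\rho)$, and set $v=\nabla^\perp(\eta(\psi-\psi_j))$.

In both cases $v\in V$ is supported in $B(y,4\rho)$ and $\nabla v=\nabla u$ in $B(y,\rho)$. Moreover $\|\nabla v\|_{L^2(A)}\le C\|\nabla u\|_{L^2(A)}$, by the Poincar\'e inequality or by Proposition \ref{circle}. Hence $\|v\|_{L^2}\le C\rho\,e(4\rho)^{1/2}$. Testing \eqref{weak} with $\bar v$ gives
\[
e(\rho)\le C\big(e(4\rho)-e(\rho)\big)+C\rho\,b\,e(4\rho)^{1/2},\qquad b=\|\lambda(u-f)\|_{L^2(B(x,r))}.
\]
We add $Ce(\rho)$ to both sides and use Young's inequality. This yields $e(\rho)\le\kappa e(4\rho)+C\rho^2b^2$ with an absolute $\kappa<1$. By iteration, there is an absolute $\alpha\in(0,1)$ with
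\[
e(\rho)\le C(\rho/r)^{2\alpha}\big(\|\nabla u\|^2_{L^2(B(x,r))}+r^2b^2\big).
\]
By Morrey's lemma, $u$ is continuous and its oscillation in $B(x,r/4)$ is at most $C([u]_{x,r}+rb)$. Since $|\lambda|r^2\le1$, we have $rb\le C([u]_{x,r}+|\lambda|r^2)$, and \eqref{sup} follows.
\end{proof}

In setting (L) there is a pressure $p\in L^2_\loc(\overline\Omega)$ with $\lambda(u-f)-\Delta u+\nabla p=0$ in $\Omega$. There are $r_0>0$ and $C_0\ge1$ with the following property. For $r\le r_0$, the set $\Omega\cap B(x,r)$ is empty or lies in a subdomain of $\Omega\cap B(x,C_0r)$ that is star-shaped with respect to a ball of radius comparable to $r$. The Poincar\'e inequality and the Bogovski\u\i\ operator on this subdomain give
\begin{align}
\inf_c\|\zeta-c\|_{L^2(\Omega\cap B(x,r))}&\le Cr\|\nabla\zeta\|_{L^2(\Omega\cap B(x,C_0r))},\label{poin}\\
\inf_c\|p-c\|_{L^2(\Omega\cap B(x,r))}&\le C\big\||\nabla u|+r|\lambda||u-f|\big\|_{L^2(B(x,C_0r))}.\label{necas}
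\end{align}
We decrease $r_0$ below when necessary. The next known result is the only place where the restrictions in Theorem \ref{T1} enter.

\begin{prop}\label{W1q}
Let $D\subset\R^n$ be a bounded domain with connected boundary, which is Lipschitz if $n=3$ and $C^1$ if $n\ge4$. There is $q>n$ such that, for $2\le s\le q$ and $G,g\in L^s(D)$, every solution $(v,\pi)\in H^1_0(D)\times L^2(D)$ of $-\Delta v+\nabla\pi=\D G$, $\D v=g$ satisfies
\[
\|\nabla v\|_{L^s(D)}+\|\pi-\pi_D\|_{L^s(D)}\le C\big(\|G\|_{L^s(D)}+\|g\|_{L^s(D)}\big).
\]
\end{prop}

\begin{proof}
The Bogovski\u\i\ operator reduces the claim to $g=0$. The Lipschitz case is due to Brown and Shen \cite{BrS}; see also \cite{DM}, \cite{MW}. The $C^1$-case is in \cite{GSS}, \cite{DM}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local} in setting \textup{(L)}]
If $B(x,r)$ meets $\partial\Omega$, then $\Omega$ coincides in $B(x,r)$ with one of finitely many fixed domains $D$ as in Proposition \ref{W1q}. If $B(x,r)\subset\Omega$, take $D=B(x,r)$. Otherwise $u=0$ in $B(x,r)$. The constant in Proposition \ref{W1q} is invariant under dilations. So we may rescale to $r=1$, and then $|\lambda|\le1$ and $|D|\ge c$.

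Put $Y_s(\rho)=\||u|+|\nabla u|+|p|\|_{L^s(\Omega\cap B(x,\rho))}$. By \eqref{necas} we can normalize $p$ so that $Y_2(1/C_0)\le C([u]_{x,1}+|\lambda|)$. Let $2\le s<s'\le q$ with $1/s-1/s'\le1/n$. Let $\eta$ be a cut-off between $B(x,\rho/2)$ and $B(x,\rho)$, where $\rho\le1/C_0$. In $D$,
\[
-\Delta(\eta u)+\nabla(\eta p)=H:=\lambda\eta(f-u)-2(\nabla\eta\cdot\nabla)u-u\Delta\eta+p\nabla\eta,
\]
and $\D(\eta u)=u\cdot\nabla\eta$. Extend $H$ by zero and let $G$ be the gradient of its Newtonian potential, so that $H=\D G$. Since $H$ is supported in a unit ball, the Hardy--Littlewood--Sobolev inequality gives $\|G\|_{L^{s'}}\le C\|H\|_{L^s}$. The Sobolev inequality bounds $u$ in $L^{s'}(B(x,\rho))$ by $CY_s(\rho)$. Proposition \ref{W1q} now gives
\[
Y_{s'}(\rho/2)\le C_\rho\big(Y_s(\rho)+|\lambda|\big).
\]
Finitely many steps lead from $s=2$ to $s=q>n$, and the Sobolev embedding yields continuity and \eqref{sup}.
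\end{proof}

\section{Large $\lambda$ in the plane}

This section proves:

\begin{lem}\label{highP}
In setting \textup{(P)} there are $R_0$ and $C$, depending only on $\theta$ and $m$, such that $\sup_x[u]_{x,\ell}\le C$ whenever $\ell\le\delta/R_0$.
\end{lem}

In this section we drop the normalization of $\diam K$ and dilate so that $|\lambda|=1$. Thus $\delta\ge R_0$, and we take $R_0\ge50$. Let $d_j=\dist(\cdot,K_j)$ and $d=\min_jd_j$. We denote by $\|\cdot\|_\ul$ the supremum of the $L^2$-norms over unit disks.

Write $f=\nabla^\perp\phi$ with $\phi=c_j$ on $K_j$. Let $\phi_1$ be the mollification at scale $1$ of
\[
\phi+\sum_j\min\{1,(4-d_j)_+\}\,(c_j-\phi).
\]
Since $|\phi-c_j|\le d_j$, we have
\begin{equation}\label{phi1}
\phi_1=c_j\ \text{ on }\{d_j\le2\},\qquad|\phi-\phi_1|+|\nabla\phi_1|+|\nabla^2\phi_1|\le C .
\end{equation}
With $u=\nabla^\perp\psi$ we set
\[
\chi=\psi-\phi_1,\qquad g=\lambda(\phi-\phi_1)+\Delta\phi_1,\qquad h=\lambda\chi-\Delta\chi-g .
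\]
Then $|g|\le C$, and $\chi$ equals a constant $\gamma_j$ on $K_j$. The function $h\in L^2_\loc(\R^2)$ is the conjugate of the pressure. Indeed,
\[
\nabla^\perp h=\lambda(u-f)-\Delta u=(\lambda-\Delta)w\quad\text{in }\R^2.
\]
Hence \eqref{weak} takes the form
\begin{equation}\label{h}
\int h\,\Delta\zeta\dd x=0\qquad\text{whenever }\nabla^\perp\zeta\in V\text{ has compact support}.
\end{equation}
In particular, $h$ is harmonic in $\Omega$. Since $\nabla h\in H^{-1}(\R^2)$, the mean value property shows that $\nabla h$ is square integrable near infinity. So $h$ extends harmonically to the point $\infty$, and $\|h\|_\ul<\infty$.

The function $\chi$ is tempered, so $\chi-\gamma_1=(\lambda-\Delta)^{-1}(g+h-\lambda\gamma_1)$. This operator has an integrable kernel. Together with the interior $H^2$-estimate for the Laplacian, this gives
\begin{equation}\label{M}
M:=\big\||\chi-\gamma_1|+|\nabla\chi|+|\nabla^2\chi|\big\|_\ul\le C\big(1+\|h-\lambda\gamma_1\|_\ul\big)<\infty .
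\end{equation}
We compare $M$ with the energy near the obstacle,
\[
b=1+\sup_{x\in K}\big\||\nabla\chi|+|\Delta\chi|\big\|_{L^2(B(x,5))}.
\]

\begin{prop}\label{max}
$M\le Cmb$, with $C=C(\theta)$.
\end{prop}

\begin{proof}
Let $x\in K_j$. The interior $H^2$-estimate and the Sobolev embedding give $|\chi-\gamma_j|\le Cb$ in $B(x,4)$. Hence
\begin{equation}\label{near}
\|h-\lambda\gamma_j\|_{L^2(B(x,4))}\le Cb .
\end{equation}
By the mean value property, $|h-\lambda\gamma_j|\le C_1b$ on $\{1\le d_j\le3\}$.

Let $H=\operatorname{Re}h$, and let $I_j$ be the closed interval with center $\operatorname{Re}(\lambda\gamma_j)$ and radius $C_1b$. We claim that $I=\bigcup_jI_j$ is an interval. If not, there is a nondegenerate closed interval $J$, disjoint from $I$ and not containing $H(\infty)$, with points of $I$ on both sides. Take a smooth nondecreasing $\tau$ that is $0$ to the left of $J$ and $1$ to the right of $J$. Define $\zeta=\tau(H)$ on $\{d>1\}$, and let $\zeta$ be the constant value of $\tau$ on $I_j$ in $\{d_j<3\}$. The two definitions agree on the overlap. The function $\zeta$ is smooth in $\R^2$, locally constant near $K$, and constant near $\infty$. By \eqref{h},
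\[
0=\int H\Delta\zeta\dd x=-\int_{\{d>1\}}\tau'(H)|\nabla H|^2\dd x .
\]
So $\zeta$ is constant. This is impossible, since it takes both values $0$ and $1$.

Thus $I$ is an interval of length at most $2mC_1b$. The maximum principle on the open subset $\{d>1\}\cup\{\infty\}$ of the sphere shows that $H\in I$ there. The same argument applies to $\operatorname{Im}h$. Therefore $|\gamma_j-\gamma_1|\le Cmb$ for all $j$, and $|h-\lambda\gamma_1|\le Cmb$ on $\{d>1\}$. A unit disk that meets $\{d\le1\}$ is covered by \eqref{near}. Hence $\|h-\lambda\gamma_1\|_\ul\le Cmb$, and \eqref{M} gives the claim.
\end{proof}

\begin{prop}\label{logcac}
For $25\le R<\delta$ we have $b\le C\big(R+M(\log R)^{-1/2}\big)$, with $C=C(\theta)$.
\end{prop}

\begin{proof}
Let $x\in K_j$ and translate so that $x=0$. Put $\tilde\chi=\chi-\gamma_j$. By the Sobolev embedding, $|\tilde\chi|\le CM$ in $\R^2$. Let $\eta=\eta_R$ and $\omega=|\nabla\eta|+|\nabla^2\eta|$. By Proposition \ref{circle}\,(i) and \eqref{phi1}, the function $\zeta=\eta^2\overline{\tilde\chi}$ is admissible in \eqref{h}. Hence
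\[
\int(\Delta\chi\,\Delta\zeta+\lambda\nabla\chi\cdot\nabla\zeta)\dd x=-\int g\,\Delta\zeta\dd x .
\]
We have
\[
|\nabla\zeta-\eta^2\nabla\bar\chi|+|\Delta\zeta-\eta^2\Delta\bar\chi|\le C\eta\omega(|\tilde\chi|+|\nabla\chi|)+C\omega^2|\tilde\chi| .
\]
The sector condition and Young's inequality therefore give
\[
\int\eta^2\big(|\Delta\chi|^2+|\nabla\chi|^2\big)\dd x\le C\int_{B_R}|g|^2\dd x+C\int\omega^2\big(|\tilde\chi|^2+|\nabla\chi|^2+|\Delta\chi|^2\big)\dd x .
\]
By \eqref{eta}, the sum of $\sup_Q\omega^2$ over the squares $Q$ of a unit grid is at most $C/\log R$. So the right side is at most $CR^2+CM^2/\log R$. Since $\eta=1$ in $B_5$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{highP}]
The two propositions give $M\le CmR+Cm(\log R)^{-1/2}M$. Fix $R=R(\theta,m)\ge25$ so that the last coefficient is at most $1/2$, and let $R_0=2R$. As $M$ is finite, we get $M\le C(\theta,m)$. Since $u=\nabla^\perp\chi+\nabla^\perp\phi_1$, the lemma follows from \eqref{phi1}.
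\end{proof}

\section{Large $\lambda$ in Lipschitz domains}

The counterpart of Lemma \ref{highP} holds in all dimensions.

\begin{lem}\label{highL}
In setting \textup{(L)} there are $\ell_0>0$ and $C$, depending only on $\theta$ and $\Omega$, such that $\sup_x[u]_{x,\ell}\le C$ whenever $\ell\le\ell_0$.
\end{lem}

We estimate the pressure by duality with a Neumann problem. Let $\Omega_\ell=\{x\in\Omega\mid\dist(x,\partial\Omega)<\ell\}$. Let $\dot H^1$ be the space of $\zeta\in H^1_\loc(\overline\Omega)$ with $\nabla\zeta\in L^2(\Omega)$, modulo constants. Suppose that $2\ell\le r\le r_0/2$, that $x_0\in\R^n$, and that $g\in L^2(\Omega)$ is real, has mean zero and vanishes outside $B(x_0,2r)$. By \eqref{poin} there is $\Phi\in\dot H^1$ with
\begin{equation}\label{neu}
\int_\Omega\nabla\Phi\cdot\nabla\zeta\dd x=-\int_\Omega g\zeta\dd x\quad(\zeta\in\dot H^1),\qquad\|\nabla\Phi\|_{L^2}\le Cr\|g\|_{L^2}.
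\end{equation}

\begin{prop}\label{layer}
Let $Q$ run over a grid of cubes of side $r$. Then
\[
\sum_Q\|\nabla\Phi\|_{L^2(Q\cap\Omega_\ell)}\le C(\ell r)^{1/2}\|g\|_{L^2}.
\]
\end{prop}

The proof combines H\"older continuity with a Rellich-type bound, in the manner of the atomic estimates of Dahlberg and Kenig \cite{DK}. We obtain the Rellich-type bound by translations, following Savar\'e \cite{Sav}.

\begin{proof}
\emph{Step 1.} There is $\alpha>0$ such that
\begin{equation}\label{tail}
\|\nabla\Phi\|_{L^2(\Omega\setminus B(x_0,\rho))}\le Cr(r/\rho)^{n/2-1+\alpha}\|g\|_{L^2},\qquad r\le\rho\le r_0 .
\end{equation}
By \eqref{neu} we may assume that $\rho/r$ is large. Let $G\in L^2(\Omega)$ vanish in $B(x_0,\rho)$, with $\|G\|_{L^2}=1$. Let $\Psi\in\dot H^1$ solve $\int\nabla\Psi\cdot\nabla\zeta=\int G\cdot\nabla\zeta$ for all $\zeta\in\dot H^1$. Then $\|\nabla\Psi\|_{L^2}\le1$, and in $B(x_0,\rho)$ the function $\Psi$ is harmonic with zero Neumann data. After flattening the boundary and reflecting evenly, the De Giorgi--Nash theorem \cite[Chapter 8]{GT} bounds its oscillation in $\Omega\cap B(x_0,2r)$ by $C(r/\rho)^\alpha\rho^{1-n/2}$. Since $g$ has mean zero,
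\[
\Big|\int G\cdot\nabla\Phi\dd x\Big|=\Big|\int g\Psi\dd x\Big|\le Cr^{n/2}\|g\|_{L^2}(r/\rho)^\alpha\rho^{1-n/2}.
\]
This is \eqref{tail}.

\emph{Step 2.} For $y\in\partial\Omega$ and $\rho\le r_0$,
\begin{equation}\label{rel}
\int_{\Omega_\ell\cap B(y,\rho)}|\nabla\Phi|^2\dd x\le\frac{C\ell}{\rho}X,\qquad X=\int_{\Omega\cap B(y,3\rho)}\big(|\nabla\Phi|^2+\rho^2g^2\big)\dd x .
\end{equation}
In suitable coordinates, $\Omega$ is given in $B(y,3\rho)$ by $x_n>\gamma(x')$ with $\gamma$ Lipschitz. The domain of integration on the left of \eqref{rel} lies in $\{\gamma<x_n<\gamma+s\}$ with $s=C\ell$. We may assume $s<\rho$. Let $\eta\ge0$ be a cut-off between $B(y,\rho)$ and $B(y,2\rho)$, and put $\Phi_s=\Phi(\cdot+se_n)$. Convexity and \eqref{neu} with $\zeta=\eta(\Phi_s-\Phi)$ give
\begin{align*}
\int_\Omega\eta\big(|\nabla\Phi|^2-|\nabla\Phi_s|^2\big)\dd x&\le-2\int_\Omega\eta\nabla\Phi\cdot\nabla(\Phi_s-\Phi)\dd x\\
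&=2\int_\Omega(\eta g+\nabla\eta\cdot\nabla\Phi)(\Phi_s-\Phi)\dd x\le\frac{Cs}{\rho}X .
\end{align*}
On the other hand, a change of variables gives
\[
\int_\Omega\eta|\nabla\Phi_s|^2\dd x\le\int_{\{x_n>\gamma+s\}}\eta|\nabla\Phi|^2\dd x+\frac{Cs}{\rho}X.
\]
Adding the two inequalities proves \eqref{rel}.

\emph{Step 3.} Put $\rho_k=2^kr$, and let $k_0\ge1$ be the largest index with $\rho_{k_0}\le r_0$. We split $\R^n$ into the sets
\[
A_0=B(x_0,16r),\quad A_k=\{8\rho_k\le|x-x_0|<16\rho_k\}\ \ (0<k<k_0),\quad A_{k_0}=\{|x-x_0|\ge8\rho_{k_0}\}.
\]
Each $A_k\cap\Omega_\ell$ is covered by a bounded number of balls $B(y,\rho_k)$ that are centered on $\partial\Omega$ and meet $A_k$. For $k=k_0$ this uses the compactness of $\partial\Omega$. For $k\ge1$ the tripled balls miss $B(x_0,\rho_k)$, and $g$ vanishes in them. Thus \eqref{neu}, \eqref{tail} and \eqref{rel} give
\[
\|\nabla\Phi\|_{L^2(A_k\cap\Omega_\ell)}\le C(\ell/\rho_k)^{1/2}\,r\,2^{-k(n/2-1+\alpha)}\|g\|_{L^2},\qquad0\le k\le k_0.
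\]
At most $C2^{k(n-1)}$ cubes meet $A_k\cap\Omega_\ell$. By the Cauchy--Schwarz inequality, $A_k$ contributes at most $C2^{-k\alpha}(\ell r)^{1/2}\|g\|_{L^2}$ to the sum. Summing over $k$ completes the proof.
\end{proof}

Set $P=\ell^2p$ and $\sigma=\lambda/|\lambda|$, so that
\begin{equation}\label{scaled}
\sigma(u-f)-\ell^2\Delta u+\nabla P=0\quad\text{in }\Omega .
\end{equation}
For $r$ as above we put
\[
\mu=|f|+|u|+\ell|\nabla u|,\qquad M=\sup_x r^{-n/2}\|\mu\|_{L^2(B(x,r))}.
\]
The number $M$ is finite, by \eqref{U} and because $w\in H^1$.

\begin{prop}\label{press}
If $f$ has compact support, then for all $x_0\in\R^n$
\[
\inf_c\|P-c\|_{L^2(\Omega\cap B(x_0,2r))}\le C(\ell r)^{1/2}r^{n/2}M .
\]
\end{prop}

\begin{proof}
It suffices to bound $\int Pg$ for $g$ as in \eqref{neu}. Choose balls $B^i=B(y_i,\ell)$, $y_i\in\partial\Omega$, of bounded overlap. Choose $\eta_i\in C^\infty_c(B^i)$ with $0\le\eta_i\le1$, $|\nabla\eta_i|\le C/\ell$ and $\sum_i\eta_i=1$ near $\partial\Omega$. Put
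\[
\vartheta=1-\sum_i\eta_i,\qquad v=\vartheta\nabla\Phi,\qquad g_i=\eta_ig+\nabla\eta_i\cdot\nabla\Phi\qquad\text{in }\Omega .
\]
Each $g_i$ has mean zero on $\Omega$, by \eqref{neu} with $\zeta=\eta_i$. By interior regularity $v\in H^1_0(\Omega)$. Its divergence $g-\sum_ig_i$ has bounded support and mean zero. Hence $T_Rv$ is defined for large $R$, has the same divergence as $v$, and converges to $v$ in $H^1$. Since $u\in V$ and $f\in L^2$, we may therefore test \eqref{scaled} with $v$:
\[
\int P\D v\dd x=\sigma\int\vartheta(u-f)\cdot\nabla\Phi\dd x+\ell^2\int\nabla u:\nabla v\dd x .
\]

Both terms on the right reduce to integrals over $\Omega_\ell$. In the first, $\int_\Omega(u-f)\cdot\nabla\Phi=0$, so $\vartheta$ may be replaced by $\vartheta-1$. In the second, $\int\partial_ku_j\,\partial_jv_k=0$ because $u\in V$. By the symmetry of $\nabla^2\Phi$,
\[
\int\nabla u:\nabla v\dd x=\int(\partial_ju_k-\partial_ku_j)\,\partial_jv_k\dd x=\int(\partial_ju_k-\partial_ku_j)\,\partial_j\vartheta\,\partial_k\Phi\dd x ,
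\]
with summation over $j$ and $k$. Consequently
\[
\Big|\int P\D v\dd x\Big|\le C\sum_i\int_{\Omega\cap B^i}\mu|\nabla\Phi|\dd x.
\]

By \eqref{necas} there are constants $c_i$ with $\|P-c_i\|_{L^2(\Omega\cap B^i)}\le C\ell\|\mu\|_{L^2(B(y_i,C_0\ell))}$. Since $\int Pg=\int P\D v+\sum_i\int(P-c_i)g_i$, we obtain
\[
\Big|\int Pg\dd x\Big|\le C\sum_i\|\mu\|_{L^2(B(y_i,C_0\ell))}\Big(\|\nabla\Phi\|_{L^2(\Omega\cap B^i)}+\ell\|g\|_{L^2(\Omega\cap B^i)}\Big).
\]
We group the indices according to the cube $Q$ that contains $y_i$, and apply the Cauchy--Schwarz inequality within each group. Only a bounded number of groups meet the support of $g$. Hence
\[
\Big|\int Pg\dd x\Big|\le Cr^{n/2}M\Big(\sum_Q\|\nabla\Phi\|_{L^2(Q\cap\Omega_\ell)}+\ell\|g\|_{L^2}\Big).
\]
Proposition \ref{layer} gives the assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{highL}]
The fields $T_Rf\in L^\infty_\sigma$ are uniformly bounded and converge to $f$ pointwise. By Proposition \ref{exist} we may thus assume that $f$ has compact support. Let $r=N\ell\le r_0/2$ with $N\ge2$. Test \eqref{scaled} with $\eta^2\bar u$, where $\eta$ is a cut-off between $B(x_0,r)$ and $B(x_0,2r)$. The sector condition and Young's inequality give, for every constant $c$,
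\[
\int\eta^2\big(|u|^2+\ell^2|\nabla u|^2\big)\dd x\le C\int_{\Omega\cap B(x_0,2r)}\Big(|f|^2+\frac{|u|^2}{N^2}+\frac{|P-c|^2}{r^2}\Big)\dd x .
\]
We apply Proposition \ref{press} and take the supremum over $x_0$. This gives $M^2\le C+CM^2/N$, with $C$ independent of $N$. Fix $N\ge2$ with $N\ge2C$, and let $\ell_0=r_0/(2N)$. Then $M\le C$, and $[u]_{x,\ell}\le N^{n/2}M\le C$.
\end{proof}

\section{Large time estimates}

\subsection{Boundedness of the semigroup}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $\ell_0$ be given by Lemma \ref{highL} in setting (L), and let $\ell_0=\delta/R_0$ in setting (P). Decrease it so that $\ell_0\le\min\{r_0,1\}$. If $\ell\le\ell_0$, we apply \eqref{sup} with $r=\ell$, together with Lemma \ref{highL} or Lemma \ref{highP}. If $\ell>\ell_0$, we apply \eqref{sup} with $r=\ell_0$, together with Lemma \ref{low} for $\Lambda=\ell_0^{-2}$. In both cases $\|u\|_{L^\infty}\le C$, which is \eqref{main}.

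In setting (P) the constant depends only on $\theta$, $m$ and $\delta$, under the normalization $\diam K=1/2$. The components are $\delta$-separated in $B_1$, so $m\le C\delta^{-2}$. This gives the stated dependence.

It remains to identify $\Res(\lambda)$ as a resolvent. A bounded element of $V_\loc$ lies in $L^\infty_\sigma$; in setting (P) this follows from Proposition \ref{circle}. So $\Res(\lambda)$ acts on $L^\infty_\sigma$. For $\lambda\ne\lambda'$, the field $z=(\Res(\lambda)f-\Res(\lambda')f)/(\lambda'-\lambda)$ solves the resolvent problem with parameter $\lambda$ and datum $\Res(\lambda')f$. Modulo $H^1(\R^n)$ we have
\[
z\equiv(\lambda-\Delta)^{-1}(\lambda'-\Delta)^{-1}f\equiv(\lambda-\Delta)^{-1}\Res(\lambda')f.
\]
By uniqueness, $z=\Res(\lambda)\Res(\lambda')f$. This is the resolvent identity.

Suppose that $\Res(\lambda)f=0$. Then $U\in H^1$, so $f\in H^{-1}(\R^n)$. Also $f$ annihilates $C^\infty_{c,\sigma}(\Omega)$, so it is harmonic in $\Omega$. By the mean value property, $f\in L^2(\R^n)$. Each $T_Rf$ lies in the $L^2$-closure of $C^\infty_{c,\sigma}(\Omega)$. In setting (L) this is the standard density theorem in the bounded Lipschitz domain $\Omega\cap B_{2R}$ \cite[Chapter III]{Gal}. In setting (P), carry out the construction \eqref{phi1} at a scale tending to zero. The fields $\nabla^\perp\phi_1$ are smooth, vanish near $K$, and converge boundedly a.e.\ to $f$; we then apply $T_R$. Hence $\int f\cdot\overline{T_Rf}=0$, and letting $R\to\infty$ gives $f=0$.

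Thus $\Res(\lambda)=(\lambda-A)^{-1}$ for a closed operator $A$ on $L^\infty_\sigma$. As \eqref{main} holds for all $\theta<\pi/2$, the operator $A$ generates a bounded analytic semigroup $S(t)$ of angle $\pi/2$ in the sense of \cite[Chapter 2]{Lun}, where strong continuity at $t=0$ is not required.
\end{proof}

\subsection{The decay rate in the plane}

We work in setting (P), and constants may now depend on $K$. Theorem \ref{T3} rests on the following bound.

\begin{prop}\label{pointwise}
For all $\lambda\in\Sigma_{\theta+\pi/2}$ and $x\in\R^2$,
\[
|u(x)|\le C\,\frac{\log(2+|x|)}{\log(2+|\lambda|^{-1})}.
\]
\end{prop}

\begin{proof}
By Theorem \ref{T2} we may assume that $\ell$ is large. Put $L=\log\ell$. We define the net force $F\in\mathbb C^2$ by
\[
F\cdot c=a(w,T_1c),\qquad c\in\mathbb C^2.
\]
Its logarithmic behavior for smooth obstacles is known from \cite{FS}, \cite{A2}. Since $a(w,\cdot)$ vanishes on $V$, we may replace $T_1c$ by any solenoidal $H^1$-field that equals $c$ near $K$. The construction in the proof of Lemma \ref{low}, with $\Psi$ linear, provides such a field with energy at most $C|c|^2/L$. As $E(w)\le C/L$, we get $|F|\le C/L$.

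Put $e(\rho)=\int_{B_\rho}|\nabla u|^2$. Small circles about $0\in K$ meet the component of $K$ containing $0$. So Proposition \ref{circle}\,(ii) and the Poincar\'e inequality give $|u_{B_1}|\le Ce(1)^{1/2}$. With \eqref{BG},
\begin{equation}\label{meanu}
|u_{B_\rho}|\le C(\log\rho)^{1/2}e(\rho)^{1/2},\qquad\rho\ge2 .
\end{equation}

Let $2\le\rho\le\sqrt\ell$ and $A_\rho=B_{2\rho}\setminus B_\rho$. Let $\psi_0$ be the affine function for which $\psi-\psi_0$ and its gradient have mean zero on $A_\rho$. Set $c=\nabla^\perp\psi_0=u_{A_\rho}$ and $v=\nabla^\perp(\xi_\rho(\psi-\psi_0))$. Then $v=u-c$ in $B_\rho$, so $v+T_1c\in V$. Therefore
\[
\int\big(\nabla u:\nabla\bar v+\lambda(u-f)\cdot\bar v\big)\dd x=a(w,\bar v)=-F\cdot\bar c .
\]
We have $\|\nabla v\|_{L^2(A_\rho)}\le C\|\nabla u\|_{L^2(A_\rho)}$ and $\|v\|_{L^2}\le C\rho\,e(2\rho)^{1/2}$. Also $|u-f|\le C$, and $|c|\le C(\log\rho)^{1/2}e(2\rho)^{1/2}$ by \eqref{meanu} and the Poincar\'e inequality. Hence
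\[
e(\rho)\le C\big(e(2\rho)-e(\rho)\big)+C\Big(\frac{\rho^2}{\ell^2}+\frac{(\log\rho)^{1/2}}{L}\Big)e(2\rho)^{1/2}.
\]
Since $\rho^2/\ell^2\le1/\ell\le1/L$, hole-filling gives $e(\rho)\le\kappa e(2\rho)+CL^{-2}\log\rho$ with $\kappa<1$.

By \eqref{U} and Lemma \ref{low}, $e(2\sqrt\ell)\le C$. If $2\le\rho\le\ell^{1/4}$, we iterate until the radius exceeds $\sqrt\ell$. This takes at least $L/4$ steps, so
\begin{equation}\label{erho}
e(\rho)\le C\kappa^{L/4}+CL^{-2}\log\rho\le CL^{-2}\log\rho .
\end{equation}

Given $x$, let $\rho=4(1+|x|)$. If $\rho>\ell^{1/4}$, the assertion follows from Theorem \ref{T2}. Otherwise we compare the means of $u$ over $B(x,1)$, $B(x,\rho/2)$ and $B_\rho$. By \eqref{BG}, the Poincar\'e inequality, \eqref{meanu} and \eqref{erho},
\[
\|u\|_{H^1(B(x,1))}\le C(\log\rho)^{1/2}e(\rho)^{1/2}\le CL^{-1}\log\rho .
\]
Now \eqref{sup} with $r=\delta/2$ gives $|u(x)|\le CL^{-1}\log\rho+C\ell^{-2}$, which proves the claim.
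\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $t\in\Sigma_\theta$ and $\theta<\theta'<\pi/2$. Let $\Gamma$ be the boundary of $\Sigma_{\theta'+\pi/2}\setminus\{|\lambda|\le1/|t|\}$. Then
\[
S(t)f=\frac1{2\pi i}\int_\Gamma e^{\lambda t}\Res(\lambda)f\dd\lambda .
\]
On $\Gamma$ we have $|e^{\lambda t}|\le Ce^{-c|\lambda t|}$ and
\[
\log(2+|t|)\le\log(2+|\lambda|^{-1})+\log|\lambda t|\le C(1+\log|\lambda t|)\log(2+|\lambda|^{-1}).
\]
Proposition \ref{pointwise}, applied in a larger sector, therefore gives \eqref{decay}.

Now let $f=f_\infty\ne0$ outside a bounded set, and suppose that $\|S(t)f\|_{L^\infty(B_2)}=o(1/\log t)$. Let $\lambda>0$ tend to zero, with $L=\log\ell$ as before. Splitting $u=\lambda\int_0^\infty e^{-\lambda t}S(t)f\dd t$ at $t=\ell$ shows that $\|u\|_{L^\infty(B_2)}=o(1/L)$. The field $T_1c$ is smooth and supported in $B_2$, and
\[
F\cdot c=\int\big(-u\cdot\Delta T_1c+\lambda(u-f)\cdot T_1c\big)\dd x .
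\]
Hence $F=o(1/L)$.

Since $f-f_\infty\in L^1\cap L^2$, the function $U-f_\infty=\lambda(\lambda-\Delta)^{-1}(f-f_\infty)$ has $H^1$-norm $O(1/\ell)$. By \eqref{comp} with $W=T_1U$,
\[
E(w)=-F\cdot\overline{f_\infty}-a\big(w,\overline{T_1(U-f_\infty)}\big)=o(1/L).
\]
The first inequality in \eqref{mean} then gives $w_{B_1}\to0$. But $w_{B_1}=u_{B_1}-U_{B_1}\to-f_\infty\ne0$. This contradiction proves the second assertion.
\end{proof}

\begin{rems}
(i) Theorem \ref{T3} implies a Liouville theorem without spatial decay; compare \cite[Theorem 1.1]{A1}. In setting (P), let $v(t)\in L^\infty_\sigma$ satisfy $v(t)=S(t-s)v(s)$ for $s<t\le0$. If $\|v(s)\|_{L^\infty}=o(\log|s|)$ as $s\to-\infty$, then \eqref{decay} gives $v\equiv0$.

\smallskip\noindent
(ii) Let $D\subset\R^2$ be any bounded simply connected domain. Then $K=\partial D$ is connected, and for data supported in $\overline D$ the problem in $\R^2\setminus K$ reduces to the problem in $D$. So Theorem \ref{T2} gives \eqref{main} in $D$ with a constant that depends only on $\theta$. This removes the Lipschitz hypothesis of \cite{GS} for such domains.

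\smallskip\noindent
(iii) Lemmas \ref{low} and \ref{highL} hold for Lipschitz boundaries in every dimension $n\ge3$. Thus \eqref{main} holds in any exterior Lipschitz domain in which the local estimate \eqref{sup} is valid. We do not prove \eqref{sup} for general Lipschitz domains when $n\ge4$, and we do not treat planar obstacles with infinitely many components.
\end{rems}

\end{document}
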